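# The growth rate of sets without six-term arithmetic progressions in $\mathbb Z_6^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r_k(G)$ be the largest size of a subset of an abelian group $G$ with no $k$ distinct elements in arithmetic progression. Pach and Palincza proved that $4.434^n\le r_6(\mathbb Z_6^n)\le 5.709^n$ for large $n$, and left open whether $r_6(\mathbb Z_6^n)^{1/n}$ converges. We prove that it converges, and we determine the limit exactly as a function of the cap set constant. This raises the lower bound to $5.172^n$. We also improve the upper bound by a factor $n^{0.464}$, and show that any further improvement in its order of magnitude is equivalent to improving the best known upper bound for cap sets. For shorter progressions we prove $r_5(\mathbb Z_6^n)\le 5.694^n$ and $r_4(\mathbb Z_6^n)\le 5.618^n$ for large $n$.

## 1. Introduction

### Previous results

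Let $a_n=r_3(\mathbb F_3^n)$ be the largest size of a cap set. Products of cap sets are cap sets, so the *cap set constant* $c=\lim a_n^{1/n}$ exists. Building on Croot, Lev and Pach [1], Ellenberg and Gijswijt [3] proved that
$$c\le \Gamma:=\min_{t>0}\,(1+t+t^2)\,t^{-2/3}=2.7551\ldots .$$
The best known upper bound, due to Jiang [5], is
$$a_n=O(n^{-1/2}\,\Gamma^n).\tag{1}$$
In the other direction, Edel [2] proved $c>2.217$, Tyrrell [11] proved $c>2.218$, and Romera-Paredes et al. [9] proved $c\ge 2.2202$. The current record, $c>2.2292$, is in a recent preprint of Lu [6].

Pach and Palincza [7] proved that
$$2^na_n\le r_6(\mathbb Z_6^n)\le 2^{n+1}\sqrt{3^na_n}.$$
Using the removal lemma of Fox and Lovász [4], they also proved that
$$r_6(\mathbb Z_6^n)=O(\Lambda^n),\qquad \Lambda:=3^{\,1+\log 2/\log(9/\Gamma)}=5.7081\ldots .$$
Combined with [6], these results give $4.458^n\le r_6(\mathbb Z_6^n)\le 5.709^n$ for large $n$. To our knowledge these are the best previous bounds, and no better upper bound has been proved for $r_4(\mathbb Z_6^n)$ or $r_5(\mathbb Z_6^n)$ (see the remark at the end of Section 5).

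A product of sets without six-term progressions can contain such a progression. For this reason the convergence of $r_6(\mathbb Z_6^n)^{1/n}$ was left open in [7].

### New results

**Theorem 1.** *The limit $\lambda=\lim_{n\to\infty} r_6(\mathbb Z_6^n)^{1/n}$ exists, and*
$$\lambda=\begin{cases}2\sqrt{3c}&\text{if } c\le 9/4,\\[3pt] 3^{\,1+\log 2/\log(9/c)}&\text{if } c\ge 9/4.\end{cases}$$

The right-hand side is a continuous, strictly increasing function of $c\in[2,3]$. So each of $\lambda$ and $c$ determines the other. Substituting the bound of [6] gives
$$r_6(\mathbb Z_6^n)\ge 5.172^n\qquad\text{for all large } n.$$
The published bound of [9] gives $5.161^n$.

We do not lower the base $\Lambda$ of the upper bound. Theorem 1 shows that $\lambda<\Lambda$ holds if and only if $c<\Gamma$, that is, if and only if the Ellenberg–Gijswijt constant is not optimal. We do gain a power of $n$, and the equivalence persists at this finer scale.

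**Theorem 2.** *Let $\gamma=\dfrac{\log 3}{2\log(9/\Gamma)}=0.4640\ldots$. Then*
$$r_6(\mathbb Z_6^n)=O(n^{-\gamma}\Lambda^n).$$
*Moreover, $r_6(\mathbb Z_6^n)=o(n^{-\gamma}\Lambda^n)$ if and only if $a_n=o(n^{-1/2}\Gamma^n)$.*

For progressions of length four and five we lower the base unconditionally.

**Theorem 3.** *For all large $n$,*
$$r_4(\mathbb Z_6^n)\le 5.618^n\qquad\text{and}\qquad r_5(\mathbb Z_6^n)\le 5.694^n .$$

Theorem 1 is a special case of a result for groups of exponent $2p$, where $p$ is an odd prime. A $p$-term progression in $\mathbb F_p^n$ is an affine line. Products of line-free sets are line-free, so by Fekete's lemma $c_p=\lim r_p(\mathbb F_p^n)^{1/n}$ exists. We have $p-1\le c_p\le p$ and $c_3=c$.

**Theorem 4.** *Let $p$ be an odd prime, and let $s=s(n)\ge0$ be integers with $2^{s/n}\to\nu\in[1,\infty)$. Put $\tau=\log\nu/\log(p^2/c_p)$. Then*
$$\lim_{n\to\infty} r_{2p}(\mathbb Z_2^{s}\times\mathbb Z_p^n)^{1/n}=
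\begin{cases}\max\{p,\ \nu\sqrt{p\,c_p}\}&\text{if }\tau\le 1/2,\\ p^{1+\tau}&\text{if }1/2\le\tau\le1,\\ \nu c_p&\text{if }\tau\ge1.\end{cases}$$
*In particular, $\lim r_{2p}(\mathbb Z_{2p}^n)^{1/n}=2\sqrt{p\,c_p}$ for every prime $p\ge5$.*

The main new ingredient is the construction in Section 2. View a subset of $\mathbb Z_6^n$ as a family of $2^n$ fibres in $\mathbb F_3^n$. The earlier lower bound makes every fibre a cap set. We instead take each fibre to be the preimage of a cap set under a linear map, and we vary the map. A fibre then contains many lines, but all of them are parallel to the kernel of its map. We choose the kernels from a partial spread, so distinct kernels have no direction in common.

## 2. The construction

Fix an odd prime $p$. A *line* always means an affine $\mathbb F_p$-line. Write
$$\delta_m=r_p(\mathbb F_p^m)/p^m$$
for the largest density of a line-free subset of $\mathbb F_p^m$.

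Call a sequence $A_1,\dots,A_N$ of subsets of $\mathbb F_p^n$ *admissible* if $A_i\cap A_j$ contains no line whenever $i\ne j$. Let $F(n,N)$ be the maximum of $\sum_i|A_i|$ over all admissible sequences. As observed in [7] for $p=3$,
$$r_{2p}(\mathbb Z_2^s\times\mathbb Z_p^n)=F(n,2^s).\tag{2}$$
Indeed, a progression has $2p$ distinct terms exactly when both components of its common difference are nonzero. Its terms then form a set $\{i,j\}\times L$, where $i\ne j$ and $L$ is a line, and every such set arises in this way. So a set $A$ has no $2p$-term progression if and only if its fibres $A_i=\{x:(i,x)\in A\}$, for $i\in\mathbb Z_2^s$, form an admissible sequence.

**Proposition 5.** *For all positive integers $N,n,m$ with $n/2\le m\le n$,*
$$F(n,N)\ge \tfrac12\,p^n\min\{N\delta_m,\ p^m\}.$$

*Proof.* Let $K$ be the field with $p^m$ elements. Since $0\le n-m\le m$, there is an $\mathbb F_p$-subspace $U\subseteq K$ of dimension $n-m$. Identify $\mathbb F_p^n$ with $U\times K$. For $(t,y)\in K^2$ put
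$$P(t,y)=\{(u,\ tu+y):u\in U\}.$$
Each of these sets has $p^{n-m}$ points. If $(t,y)\ne(t',y')$, then the equation $tu+y=t'u+y'$ has at most one solution $u$, and it has none when $t=t'$. Hence
$$|P(t,y)\cap P(t',y')|\le1,\tag{3}$$
and the intersection is empty when $t=t'$.

Let $C\subseteq K$ be a line-free set of size $\delta_mp^m$. Given pairs $(t_1,v_1),\dots,(t_N,v_N)\in K^2$, define
$$E_i=\{t_i\}\times(C+v_i),\qquad E_i'=E_i\setminus\bigcup_{j<i}E_j,\qquad A_i=\bigcup_{(t,y)\in E_i'}P(t,y).$$

*The sequence is admissible.* Let $L\subseteq A_i$ be a line. The $\mathbb F_p$-linear map $(u,z)\mapsto z-t_iu$ sends $A_i$ into $C+v_i$, and it sends $L$ onto a line or a point. Since $C+v_i$ is line-free, the image of $L$ is a point $y$. Thus $L\subseteq P(t_i,y)$ with $(t_i,y)\in E_i'$.

If also $L\subseteq A_j$ for some $j\ne i$, then in the same way $L\subseteq P(t_j,y')$ with $(t_j,y')\in E_j'$. The sets $E_i'$ and $E_j'$ are disjoint, so $(t_i,y)\ne(t_j,y')$. This contradicts (3).

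*The total size.* All pairs in $E_i'$ have the same first coordinate, so the union defining $A_i$ is disjoint. Therefore
$$\sum_i|A_i|=p^{n-m}\sum_i|E_i'|=p^{n-m}\Big|\bigcup_iE_i\Big|.$$
Now choose the pairs $(t_i,v_i)$ independently and uniformly from $K^2$. A given element of $K^2$ lies in $E_i$ with probability $\rho=\delta_mp^{-m}$, independently for different $i$. So the expected value of $\sum_i|A_i|$ is
$$p^{n+m}\big(1-(1-\rho)^N\big)\ \ge\ p^{n+m}(1-e^{-\rho N})\ \ge\ \tfrac12\,p^{n+m}\min\{\rho N,1\}.$$
Some choice attains at least the expected value. ∎

## 3. Matching upper bounds

The first bound replaces the use of the removal lemma in [7] by a deletion argument on cosets, in the spirit of Varnavides [12]. It involves the same two quantities as Proposition 5.

**Proposition 6.** *For all positive integers $N,n,m$ with $m\le n$,*
$$F(n,N)\le p^n\,(N\delta_m+p^m).$$

*Proof.* Let $A_1,\dots,A_N$ be admissible. Partition $\mathbb F_p^n$ into the $p^{n-m}$ cosets of an $m$-dimensional subspace, and let $W$ be one of them. Let $\ell_i$ be the number of lines contained in $A_i\cap W$. Deleting one point from each of these lines leaves a line-free subset of $W$, so
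$$|A_i\cap W|\le\delta_mp^m+\ell_i.$$
The coset $W$ contains at most $p^{2m}$ lines, and each lies in at most one $A_i$. Hence $\sum_i|A_i\cap W|\le N\delta_mp^m+p^{2m}$. Summing over the cosets gives the result. ∎

The second bound is the Cauchy–Schwarz argument of [7]. We state it in a general form, because we use it again in Section 5.

**Lemma 7.** *Let $B_1,\dots,B_N$ be subsets of a finite nonempty set $X$, with $|B_i\cap B_j|\le b$ for $i\ne j$. Then*
$$\sum_i|B_i|\le |X|+N\sqrt{|X|\,b}.$$

*Proof.* Let $S=\sum_i|B_i|$, and let $w(x)$ be the number of indices $i$ with $x\in B_i$. Then
$$\frac{S^2}{|X|}\le\sum_xw(x)^2=\sum_{i,j}|B_i\cap B_j|\le S+N^2b.$$
If $S>|X|$, it follows that $(S-|X|)^2\le S(S-|X|)\le N^2|X|b$. Otherwise there is nothing to prove. ∎

The pairwise intersections in an admissible sequence are line-free, so Lemma 7 gives
$$F(n,N)\le p^n\big(1+N\sqrt{\delta_n}\big).\tag{4}$$

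## 4. Proofs of Theorems 4, 1 and 2

**Proof of Theorem 4.** Put $N=2^s$ and $\theta=c_p/p$. Then $N=\nu^ne^{o(n)}$ and $\delta_m=\theta^me^{o(m)}$. The definition of $\tau$ says that $\nu=(p/\theta)^\tau$. By (2), we must find the limit of $F(n,N)^{1/n}$.

*Case $\tau\le1/2$.* Here $\nu\sqrt\theta\le\sqrt p$. Proposition 5 with $m=\lceil n/2\rceil$ therefore gives
$$F(n,N)\ge(p\nu\sqrt\theta)^ne^{o(n)}.$$
Also $F(n,N)\ge p^n$, since we may take one set to be the whole space and the others to be empty. On the other hand, (4) gives
$$F(n,N)\le p^n+(p\nu\sqrt\theta)^ne^{o(n)}.$$
So the limit is $\max\{p,\ p\nu\sqrt\theta\}=\max\{p,\ \nu\sqrt{p\,c_p}\}$.

*Case $1/2\le\tau\le1$.* Take $m=\lceil\tau n\rceil$, so that $n/2\le m\le n$. Since $\nu\theta^\tau=p^\tau$, both $N\delta_m$ and $p^m$ are of the form $p^{\tau n}e^{o(n)}$. Propositions 5 and 6 give $F(n,N)=p^{(1+\tau)n}e^{o(n)}$.

*Case $\tau\ge1$.* Here $\nu\theta\ge p$, so Proposition 6 with $m=n$ gives $F(n,N)\le(p\nu\theta)^ne^{o(n)}$. Taking every $A_i$ to be a largest line-free set gives $F(n,N)\ge N\delta_np^n$. So the limit is $p\nu\theta=\nu c_p$.

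For the last assertion take $s=n$, so that $\nu=2$. If $p\ge5$, then $p^2/c_p\ge p>4$, and hence $\tau<1/2$. Also $2\sqrt{p\,c_p}>p$, because $c_p\ge p-1$. ∎

**Proof of Theorem 1.** Apply Theorem 4 with $p=3$, $s=n$ and $\nu=2$. Then $\tau=\log2/\log(9/c)<1$, and $\tau\le1/2$ if and only if $c\le9/4$. Finally, $2\sqrt{3c}>3$. ∎

**Proof of Theorem 2.** Write $a_m=\varepsilon_m\,m^{-1/2}\,\Gamma^m$. By (1), the sequence $(\varepsilon_m)$ is bounded. Define the real number $\xi=\xi(n)$ by
$$(9/\Gamma)^{\xi}=2^n/\sqrt n .$$
Then $\xi/n\to\log2/\log(9/\Gamma)=0.5855\ldots$ and $3^{n+\xi}=n^{-\gamma}\Lambda^n$. Put
$$Q_n=r_6(\mathbb Z_6^n)/3^{n+\xi}.$$
We must show that $(Q_n)$ is bounded, and that $Q_n\to0$ if and only if $\varepsilon_m\to0$.

Fix an integer $h\ge0$ and let $m=\lceil\xi\rceil-h$. Then $-h\le m-\xi<1-h$, and $n/2\le m\le n$ for large $n$. Directly from the definitions,
$$\frac{2^n\delta_m}{3^{\xi}}=\varepsilon_m\sqrt{\frac nm}\,\Big(\frac\Gamma3\Big)^{m-\xi}.\tag{5}$$
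By (2), (5) and Proposition 6, for large $n$ we have
$$Q_n\le\sqrt2\,(3/\Gamma)^h\,\varepsilon_m+3^{1-h}.$$
Taking $h=0$ shows that $(Q_n)$ is bounded. If $\varepsilon_m\to0$, then $\limsup Q_n\le3^{1-h}$ for every $h$, so $Q_n\to0$.

Conversely, suppose that $Q_n\to0$. With $h=0$, Proposition 5 and (5) give
$$Q_n\ge\tfrac12\min\big\{(\Gamma/3)\,\varepsilon_{\lceil\xi(n)\rceil},\ 1\big\}$$
for large $n$. Hence $\varepsilon_{\lceil\xi(n)\rceil}\to0$. Since $\xi(n)\to\infty$ and $\xi(n+1)-\xi(n)<1$, every large integer is of the form $\lceil\xi(n)\rceil$. Therefore $\varepsilon_m\to0$. ∎

## 5. Four-term and five-term progressions

We use the polynomial method of [1, 3] in a dual form (compare Petrov [8] and Tao [10]), with unequal degrees. The idea is to delete a small set from each fibre so that all pairwise intersections become much smaller than the cap set bound.

Let $V=\mathbb F_3^n$. For real $d\ge0$, let $M(d)$ be the number of $\alpha\in\{0,1,2\}^n$ with $|\alpha|:=\sum_l\alpha_l\le d$. For $0<t\le1$ we have $M(d)\,t^d\le\sum_\alpha t^{|\alpha|}=(1+t+t^2)^n$. Thus
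$$M(\mu n)\le\big((1+t+t^2)\,t^{-\mu}\big)^n.\tag{6}$$

Let $W_d$ be the space of functions $f:V\to\mathbb F_3$ that satisfy the $M(d)$ linear conditions
$$\sum_{x\in V}f(x)\,x^\alpha=0\qquad(\alpha\in\{0,1,2\}^n,\ |\alpha|\le d).$$
For $f,g,h:V\to\mathbb F_3$ put
$$T(f,g,h)=\sum_{x+y+z=0}f(x)g(y)h(z).$$

**Lemma 8.** *If $f\in W_{d_1}$, $g\in W_{d_2}$, $h\in W_{d_3}$ and $d_1+d_2+d_3\ge2n$, then $T(f,g,h)=0$.*

*Proof.* The indicator of $x+y+z=0$ is $\prod_{l=1}^n\big(1-(x_l+y_l+z_l)^2\big)$. This is a linear combination of monomials $x^\alpha y^\beta z^\kappa$ with $\alpha,\beta,\kappa\in\{0,1,2\}^n$ and $|\alpha|+|\beta|+|\kappa|\le2n$. Each such monomial has $|\alpha|\le d_1$, $|\beta|\le d_2$ or $|\kappa|\le d_3$. So its contribution to $T$, which is a multiple of
$$\Big(\sum_xf(x)x^\alpha\Big)\Big(\sum_yg(y)y^\beta\Big)\Big(\sum_zh(z)z^\kappa\Big),$$
vanishes. ∎

**Proposition 9.** *Let $d,d'\ge0$. Suppose that either $k=4$ and $d+2d'\ge2n$, or $k=5$ and $2d+d'\ge2n$. Then*
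$$r_k(\mathbb Z_6^n)\le 2^nM(d')+3^n+2^n\sqrt{3^nM(d)}.$$

*Proof.* Let $A\subseteq\mathbb Z_2^n\times V$ have no $k$-term progression, and let $A_i\subseteq V$, for $i\in\mathbb Z_2^n$, be its fibres. If $x,y,z\in V$ sum to zero and are not all equal, then they are distinct. In that case, for $i\ne j$,
$$(i,x),\ (j,y),\ (i,z),\ (j,x),\ (i,y)$$
is a progression with distinct terms. So for all $i\ne j$ the following hold.

* **(P4)** If $k=4$, then every solution of $x+y+z=0$ with $x\in A_i\cap A_j$, $y\in A_j$ and $z\in A_i$ has $x=y=z$.
* **(P5)** If $k=5$, then every solution of $x+y+z=0$ with $x,y\in A_i\cap A_j$ and $z\in A_i$ has $x=y=z$.

For $x\in V$ let $\phi(x)=(x^\alpha)_{|\alpha|\le d'}\in\mathbb F_3^{M(d')}$. For each $i$, choose $D_i\subseteq A_i$ such that the vectors $\phi(x)$, $x\in D_i$, form a basis of the span of $\phi(A_i)$. Then $|D_i|\le M(d')$. Put $B_i=A_i\setminus D_i$.

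For $w\in B_i$, the vector $\phi(w)$ is a linear combination of the vectors $\phi(x)$ with $x\in D_i$. This linear relation gives a function $g_{i,w}\in W_{d'}$ that is supported on $D_i\cup\{w\}\subseteq A_i$ and has $g_{i,w}(w)=1$.

We claim that
$$|B_i\cap B_j|\le M(d)\qquad(i\ne j).\tag{7}$$
Suppose not. Since $W_d$ is defined by $M(d)$ linear conditions, there is a nonzero $f\in W_d$ supported on $B_i\cap B_j$. Choose $w$ with $f(w)\ne0$. As $f$ vanishes on $D_i$, the only point at which both $f$ and $g_{i,w}$ are nonzero is $w$.

If $k=4$, then Lemma 8 and (P4) give
$$0=T(f,g_{j,w},g_{i,w})=\sum_xf(x)\,g_{j,w}(x)\,g_{i,w}(x)=f(w).$$
If $k=5$, then Lemma 8 and (P5) give
$$0=T(f,f,g_{i,w})=\sum_xf(x)^2\,g_{i,w}(x)=f(w)^2.$$
Both contradict $f(w)\ne0$, which proves (7).

By (7) and Lemma 7, $\sum_i|B_i|\le3^n+2^n\sqrt{3^nM(d)}$. Adding $\sum_i|D_i|\le2^nM(d')$ completes the proof. ∎

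**Proof of Theorem 3.** Apply Proposition 9 and (6) with the following parameters.

| $k$ | degree $\mu n$ | $t$ | upper bound for $(1+t+t^2)\,t^{-\mu}$ |
|---|---|---|---|
| 4 | $d=0.588\,n$ | $0.516$ | $2.63$ |
| 4 | $d'=0.706\,n$ | $0.634$ | $2.8087$ |
| 5 | $d=0.63125\,n$ | $0.558$ | $2.7017$ |
| 5 | $d'=0.7375\,n$ | $2/3$ | $2.84697$ |

For $k=4$ we have $d+2d'=2n$, and both $2\cdot2.8087$ and $2\sqrt{3\cdot2.63}$ are less than $5.618$. For $k=5$ we have $2d+d'=2n$, and both $2\cdot2.84697$ and $2\sqrt{3\cdot2.7017}$ are less than $5.694$. ∎

**Remark.** If $6\mid q$, then splitting $\mathbb Z_q^n$ into cosets of a copy of $\mathbb Z_6^n$ gives $r_k(\mathbb Z_q^n)\le(q/6)^n\,r_k(\mathbb Z_6^n)$. So Theorem 3 yields
$$r_4(\mathbb Z_q^n)\le(0.9364\,q)^n\qquad\text{and}\qquad r_5(\mathbb Z_q^n)\le(0.949\,q)^n$$
for large $n$. Corollary 1.3 in the arXiv version of [7] states a bound $(0.948\,q)^n$ for $k\in\{4,5,6\}$. That constant appears to be a numerical slip: it is deduced there from the bound $5.709^n$ by this same coset argument, which gives $5.709/6=0.9515$. By Theorem 1, the constant $0.948$ with $k=q=6$ would imply $c<\Gamma$.
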